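\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\n}{{\vec n}}
\newcommand{\m}{{\vec m}}
\newcommand{\e}{\vec e}
\newcommand{\LL}{\mathcal L}
\newcommand{\CC}{\mathcal C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\supp}{supp}

\title{Multidimensional Toda Lattices with Positive Data:\\
Global Solutions and Spectral Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The global existence theorem of Aptekarev, Derevyagin, Miki and Van Assche for
the multidimensional Toda lattice assumes that the spectral measures form a
perfect system at every time. We remove this assumption for initial data with
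positive coefficients $a_{\n,k}$, find the exact interval of existence of the
positive solution, and prove its uniqueness. We also classify these data,
including all bounded ones: two consecutive spectral measures either form an
Angelesco pair or differ by the generating function of a totally positive
sequence.
\end{abstract}

\noindent\emph{Key words:} Toda lattice; multiple orthogonal polynomials;
perfect systems; Christoffel transformation; total positivity

\noindent\emph{2020 Mathematics Subject Classification:} 42C05; 37K10; 15B48

\section{Introduction}

The semi-infinite Toda lattice
\begin{gather}\label{toda}
\dot a_n=a_n(b_{n-1}-b_n),\qquad \dot b_n=a_n-a_{n+1},\qquad
a_0=0,\quad a_n>0\ \ (n\ge1),
\end{gather}
is linearized by orthogonal polynomials (OPs): the measure with recurrence
coefficients $a_n$, $b_n$ evolves as $e^{-tx}d\mu(x)$, see \cite{Moser} for the
finite case. A positive measure stays positive under this evolution, so the
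inverse spectral problem never degenerates. In several space dimensions it can
degenerate, and this paper is about ruling that out.

Let $\LL=(\LL_1,\dots,\LL_r)$ be real linear functionals on polynomials with
$\LL_j[1]>0$. When they are given by positive measures we write
$\vec\mu=(\mu_1,\dots,\mu_r)$ instead. For $\n\in\Z_+^r$, a \emph{multiple
orthogonal polynomial} (m-OP) is a monic polynomial $P_\n$ of degree
$|\n|=n_1+\dots+n_r$ with
\begin{gather*}
\LL_j[x^iP_\n]=0,\qquad 0\le i<n_j,\qquad 1\le j\le r.
\end{gather*}
The index $\n$ is \emph{normal} if there is exactly one such polynomial, and
$\LL$ is \emph{perfect} if every index is normal. A perfect system has the
nearest-neighbor recurrence relations \cite{VA}
\begin{gather}\label{rec}
xP_\n=P_{\n+\e_k}+b_{\n,k}P_\n+\sum_{j=1}^r a_{\n,j}P_{\n-\e_j},\qquad 1\le k\le r,
\end{gather}
where $a_{\n,j}=0$ if $n_j=0$. The arrays $\{a_{\n,k},b_{\n,k}\}$ that arise in
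this way are the nondegenerate solutions of a system of partial difference
equations \cite{ADV,KV1,VA}. On the $j$-th axis, $a_{n\e_j,j}$ and $b_{n\e_j,j}$
are the usual recurrence coefficients of $\LL_j$. They determine $\LL_j$ up to a
factor, so the values on the axes determine the whole array.

Aptekarev, Derevyagin, Miki and Van Assche \cite[Theorem~1.1]{ADMV} proved that,
as long as the indices involved are normal, the coefficients of
$e^{-tx}\vec\mu$ solve the \emph{multiple Toda} (m-Toda) lattice
\begin{gather}\label{mtoda}
\dot a_{\n,k}=a_{\n,k}(b_{\n-\e_k,k}-b_{\n,k}),\qquad
\dot b_{\n,k}=\sum_{j=1}^r(a_{\n,j}-a_{\n+\e_k,j}),\qquad 1\le k\le r.
\end{gather}
They obtain a global solution under the hypothesis that $e^{-tx}\vec\mu$ is
perfect \emph{for all} $t\ge0$. This hypothesis holds if $\vec\mu$ is known in
advance to be an Angelesco, AT or Nikishin system, since these classes are closed
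under a common positive change of weight. The algebraic structure of such
lattices is studied in \cite{AFM,Dol}. Normality criteria for Christoffel
transforms are given in \cite{KV1,KV2}, and perfectness of partial Christoffel
transforms of Nikishin pairs is proved in \cite{Koz}. As far as we know, no
condition on the initial coefficients has been shown to imply the hypothesis
when $r\ge2$.

We show that the sign condition in \eqref{toda} does. Call $\LL$ a
\emph{positive system}, and its coefficients \emph{positive data}, if $\LL$ is
perfect and
\begin{gather}\label{pos}
a_{\n,k}>0\quad\text{whenever } n_k\ge1,\qquad\quad
b_{\vec0,1}<\dots<b_{\vec0,r}.
\end{gather}
The second condition only fixes the numbering, because the $b_{\vec0,j}$ of a
perfect system are distinct. A \emph{positive solution} of \eqref{mtoda} is a
solution, $C^1$ in each component, whose values at each time are positive data.
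Our main result is the following.

\begin{Theorem}\label{T1}
Take positive initial data, generated by $\LL$, and an open interval $I\ni0$.
The Cauchy problem for \eqref{mtoda} has a positive solution on $I$ if and only
if $\LL$ is given by positive measures with
\begin{gather}\label{laplace}
\int e^{-tx}d\mu_j(x)<\infty,\qquad t\in I,\qquad 1\le j\le r.
\end{gather}
In that case $e^{-tx}\vec\mu$ is perfect for every $t\in I$. Its recurrence
coefficients are real analytic in $t$ and form the only positive solution.

If the initial data are bounded on the $r$ axes, then one can take $I=\R$, and
for all $t$, $\n$, $k$
\begin{gather}\label{bounds}
s_-\le b_{\n,k}(t)\le s_+,\qquad \sum_{j=1}^r a_{\n,j}(t)\le\frac{(s_+-s_-)^2}4,
\end{gather}
where $s_-=\min\supp\mu_1$ and $s_+=\max\supp\mu_r$. This solution is then
unique among all solutions, positive or not, that are uniformly bounded on
compact time intervals.
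\end{Theorem}

\begin{Remark}
Perfectness at $t=0$ is not enough. Subsection~\ref{s:counter} gives compactly
supported perfect systems that satisfy \eqref{pos} on the axes and on any
prescribed finite set of indices, and whose evolution blows up in an arbitrarily
short time. On the other hand, \eqref{pos} is not necessary for perfectness at
all times, as Nikishin systems show. We make no claim about data of variable
sign.
\end{Remark}

\begin{Remark}
For $r=1$ the existence part is classical. Zhang \cite{Zhang} proved that
exponential moments characterize global solvability of the two-sided
one-dimensional lattice. The necessity of \eqref{laplace} is a one-dimensional
matter, and we prove it by the argument for exponentially convex functions that
is also used there. The new content of Theorem~\ref{T1} is that no index off the
axes can lose normality.
\end{Remark}

This persistence is not special to the weight $e^{-tx}$. We say that $\vec\mu$
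has an \emph{exponential moment} if $\int e^{\varepsilon|x|}d\mu_j<\infty$ for
some $\varepsilon>0$ and all $j$.

\begin{Theorem}\label{T2}
Let $\vec\mu$ be a positive system with an exponential moment. Let $\rho$ be a
Borel function, positive almost everywhere for each $\mu_j$, such that the
measures $\rho\mu_j$ have finite moments. Then $\rho\vec\mu$ is a positive
system.
\end{Theorem}

For example, for compact supports all the higher flows
$\exp(-\sum_{l\le K}t_lx^l)\vec\mu$ are free of singularities. The proofs of
Theorems~\ref{T1} and~\ref{T2} occupy
Subsections~\ref{s:prelim}--\ref{s:time}. They start from two known facts.
Positive $a_{\n,k}$ force the zeros of neighboring m-OPs to interlace (Haneczok
and Van Assche \cite{HVA}), and interlacing is tied to the normality of quadratic
Christoffel transforms (\cite{HVA}; Kozhan and Vaktn\"as \cite{KV2}). By keeping
track of signs we find that the transformed system is again positive, so the
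step can be repeated indefinitely.

It remains to say which initial data are positive. An \emph{Edrei function} is a
meromorphic function
\begin{gather}\label{edrei}
f(x)=Ce^{\gamma x}\prod_{i\ge1}\frac{1+\beta_i(x-c)}{1-\alpha_i(x-c)},\qquad
C>0,\quad \gamma,\alpha_i,\beta_i\ge0,\quad \sum_i(\alpha_i+\beta_i)<\infty,
\end{gather}
with $c\in\R$. Let $J(f)$ be the open interval, possibly unbounded, between its
largest zero and its smallest pole. Any point of $J(f)$ can serve as $c$. We call
an ordered pair of measures $(\mu,\nu)$
\begin{itemize}
\item an \emph{Angelesco pair} if $\sup\supp\mu\le\inf\supp\nu$;
\item an \emph{Edrei pair} if there is a non-rational Edrei function $f$ such
that $d\nu=f\,d\mu$ on $J(f)$, while outside $J(f)$ the measure $\mu$ is carried
by the zeros of $f$ and $\nu$ by its poles.
\end{itemize}

\begin{Theorem}\label{T3}
Let $\vec\mu$ have an exponential moment, and let each $\supp\mu_j$ have a finite
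accumulation point. Then $\vec\mu$ is a positive system if and only if each
$(\mu_j,\mu_{j+1})$, $1\le j<r$, is an Angelesco pair or an Edrei pair.
\end{Theorem}

\begin{Remark}
Both hypotheses hold for infinite compact supports, so Theorem~\ref{T3} lists all
bounded positive data. Supports without a finite accumulation point are covered
by Theorem~\ref{T1} but are not classified here. Positivity of Angelesco systems
is known, see \cite{HVA,KV2}. Signs of determinants built from a single Edrei
function have been studied in rational approximation \cite{AE,DY}, and the ``if''
part for two measures on $J(f)$ belongs to that circle of ideas. We have not
found the ``only if'' part, or the reduction to consecutive pairs, in the
literature.
\end{Remark}

Theorem~\ref{T3} is proved in Section~\ref{s:class}. Finally, the paper
\cite{ADMV} also introduces the discrete-time lattice
\begin{gather}\label{dtoda}
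A_{\n,j}^{t+1}+\sum_{k=1}^rB_{\n,k}^{t+1}=A_{\n,j}^t+\sum_{k=1}^rB_{\n+\e_j,k}^t,
\qquad A_{\n-\e_j,j}^{t+1}B_{\n,j}^{t+1}=A_{\n,j}^tB_{\n,j}^t,
\end{gather}
and asks in its Subsection~3.2 when Christoffel transformations with
time-dependent parameters preserve perfectness. In Subsection~\ref{s:discrete} we
give an answer for positive systems, with no exponential moment required.

\begin{Theorem}\label{T4}
Let $\vec\mu$ be a positive system and let $\lambda_t\le\inf\supp\mu_1$ be real
numbers, $t\in\Z_+$. Then all the systems $\prod_{s<t}(x-\lambda_s)\,\vec\mu$ are
positive. If $\lambda_t\equiv0$, their m-OPs $P^t_\n$ give a global solution of
\eqref{dtoda} with
\begin{gather*}
A^t_{\n,j}=-\frac{P^t_{\n+\e_j}(0)}{P^t_\n(0)}>0,\qquad
B^t_{\n,j}=\frac{a^t_{\n,j}}{A^t_{\n-\e_j,j}}>0\ \ (n_j\ge1),\qquad
B^t_{\n,j}=0\ \ (n_j=0).
\end{gather*}
\end{Theorem}

\section{The multiple Toda lattices with positive data}

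\subsection{Preliminaries}\label{s:prelim}

Let $\tau_\n=\tau_\n[\LL]$ be the determinant of the matrix $(\LL_j[x^{l+i}])$
with rows $l=0,\dots,|\n|-1$ and columns $(j,i)$, $0\le i<n_j$, in lexicographic
order. We put $\tau_{\vec0}=1$. For a polynomial $q$, the system $q\LL$ consists
of the functionals $p\mapsto\LL_j[qp]$. The formulas
\eqref{heine}--\eqref{pluecker} below are standard \cite{ADMV,Dol,VA}. We recall
their derivation because the signs matter.

The index $\n$ is normal if and only if $\tau_\n\ne0$. In that case
$\tau_\n P_\n(z)$ is the determinant of the same matrix with the extra row
$l=|\n|$ and the extra last column $(z^l)$. Subtracting $z$ times each row from
the next one, and also applying $\LL_j$ to the last column, gives
\begin{gather}\label{heine}
\tau_\n P_\n(z)=\tau_\n[(z-x)\LL],\qquad
\LL_j[x^{n_j}P_\n]=(-1)^{n_{j+1}+\dots+n_r}\frac{\tau_{\n+\e_j}}{\tau_\n}.
\end{gather}
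Suppose that $\n$ and all $\n+\e_j$ are normal. Then
$P_{\n+\e_i}-P_{\n+\e_j}=d_{ij}P_\n$ with a constant $d_{ij}$, which for a perfect
system is $b_{\n,j}-b_{\n,i}$. Apply $\LL_j[x^{n_j}\,\cdot\,]$ to this identity
and, for a perfect system, $\LL_j[x^{n_j-1}\,\cdot\,]$ to \eqref{rec}. We get
\begin{gather}\label{ab}
d_{ij}=\frac{\tau_\n\tau_{\n+\e_i+\e_j}}{\tau_{\n+\e_i}\tau_{\n+\e_j}}\quad(i<j),
\qquad a_{\n,j}=\frac{\tau_{\n+\e_j}\tau_{\n-\e_j}}{\tau_\n^2}.
\end{gather}
The relation $d_{ik}=d_{ij}+d_{jk}$ becomes
\begin{gather}\label{pluecker}
\tau_{\n+\e_i+\e_k}\tau_{\n+\e_j}=\tau_{\n+\e_i+\e_j}\tau_{\n+\e_k}
+\tau_{\n+\e_j+\e_k}\tau_{\n+\e_i},\qquad i<j<k.
\end{gather}

\begin{Lemma}\label{L:tau}
A system is positive if and only if $\tau_\m>0$ for all $\m$.
\end{Lemma}

\begin{proof}
The ``if'' part follows from \eqref{ab}. For the converse we use induction on
$|\m|$, the case $|\m|\le1$ being clear. If some $m_j\ge2$, the formula for
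$a_{\m-\e_j,j}$ gives $\tau_\m>0$. If $\m=\e_i+\e_j$ with $i<j$, use the formula
for $d_{ij}$ at $\n=\vec0$. Otherwise there are $i<j<k$ with $m_i=m_j=m_k=1$. Take
$\n=\m-\e_i-\e_k$ in \eqref{pluecker}. The two indices of length $|\m|$ on the
right have $j$-th entry $2$, so they have been treated already.
\end{proof}

\subsection{Change of weight in a positive system}\label{s:weight}

\begin{Proposition}\label{P:poly}
If $\LL$ is positive and $q\not\equiv0$ is a polynomial that is nonnegative on
$\R$, then $q\LL$ is positive.
\end{Proposition}

\begin{proof}
The polynomial
\begin{gather*}
K_\n(z,\zeta)=\frac{P_{\n+\e_k}(z)P_\n(\zeta)-P_\n(z)P_{\n+\e_k}(\zeta)}{z-\zeta}
\end{gather*}
does not depend on $k$, and \eqref{rec} gives
\begin{gather*}
K_\n(z,\zeta)=P_\n(z)P_\n(\zeta)+\sum_{j=1}^ra_{\n,j}K_{\n-\e_j}(z,\zeta),
\qquad K_{\vec0}=1.
\end{gather*}
By \eqref{pos} and induction on $|\n|$,
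\begin{gather}\label{Kpos}
K_\n(z,\bar z)>0\qquad\text{for all } z\in\mathbb C.
\end{gather}
If $P_\n(\zeta)\ne0$, then $\n$ is normal for $(\zeta-x)\LL$ by \eqref{heine}.
The corresponding m-OP is $K_\n(\cdot,\zeta)/P_\n(\zeta)$, since this polynomial
is monic of degree $|\n|$ and satisfies the orthogonality relations. Using
\eqref{heine} twice we obtain
\begin{gather*}
\tau_\n[(z-x)(\zeta-x)\LL]=\tau_\n K_\n(z,\zeta),
\end{gather*}
and by continuity this holds for all complex $z$, $\zeta$. By \eqref{Kpos} and
Lemma~\ref{L:tau}, the system $(x-z)(x-\bar z)\LL$ is positive. Now $q$ is a
positive constant times a product of such quadratic factors, and we apply them
one at a time.
\end{proof}

\begin{Lemma}\label{L:zeros}
Let $\LL$ be positive and $|\n|=N\ge1$. The zeros of $P_\n$ are real, and they lie
between the smallest zero of $P_{N\e_1}$ and the largest zero of $P_{N\e_r}$.
Moreover, for all $\n$ and $k$, the numbers $b_{\n,k}$ and $\sum_ja_{\n,j}$ are
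the mean and the variance of a probability measure on the zeros of $P_{\n+\e_k}$.
\end{Lemma}

\begin{proof}
A non-real zero $z$ of $P_\n$, or a multiple real zero, would give
$K_\n(z,\bar z)=0$. So all m-OPs have real simple zeros. For the same reason
$P_\m$ and $P_{\m+\e_k}$ have no common zero. The function
$g_k=P_{\m+\e_k}/P_\m$ has derivative $K_\m(x,x)/P_\m(x)^2>0$, so it increases
from $-\infty$ to $+\infty$ on each component of $\{P_\m\ne0\}$. For $i<j$ the
difference $g_i-g_j$ is a positive constant, by \eqref{ab}. Hence each zero moves
to the right when $\m+\e_i$ is replaced by $\m+\e_j$. Such replacements lead from
$N\e_1$ to $\n$ and from $\n$ to $N\e_r$, which proves the first assertion.

By \eqref{Kpos} the residues of $P_\n/P_{\n+\e_k}$ are positive, and by
\eqref{rec}
\begin{gather*}
\frac{P_\n(z)}{P_{\n+\e_k}(z)}=\frac1z+\frac{b_{\n,k}}{z^2}
+\frac{b_{\n,k}^2+\sum_ja_{\n,j}}{z^3}+O(z^{-4}).
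\end{gather*}
This proves the second assertion.
\end{proof}

For a system of measures put $\mu=\mu_1+\dots+\mu_r$ and
$B_\varepsilon(x)=[x-\varepsilon,x+\varepsilon]$. Let $E$ be the set of
$x\in\supp\mu$ at which all the limits
\begin{gather*}
w_j(x)=\lim_{\varepsilon\to0}\mu_j(B_\varepsilon(x))/\mu(B_\varepsilon(x))
\end{gather*}
exist. By the differentiation theorem for measures, $E$ has full $\mu$-measure
and $d\mu_j=w_j\,d\mu$. Clearly $\sum_jw_j=1$ on $E$. With $N=|\n|$ and the
columns ordered as before, set
\begin{gather*}
D_\n(x_1,\dots,x_N)=\det\big(x_l^iw_j(x_l)\big)_{l,(j,i)},\qquad
\Delta(x_1,\dots,x_N)=\prod_{k<l}(x_l-x_k).
\end{gather*}
Andr\'eief's identity reads
\begin{gather}\label{andreief}
\tau_\n[\rho\vec\mu]=\int_{x_1<\dots<x_N}\Delta(x)D_\n(x)
\prod_{l=1}^N\rho(x_l)\,d\mu(x_l).
\end{gather}
The next statement says that a positive system defines an m-OP ensemble, in the
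sense of Kuijlaars \cite{Kui}, at every index.

\begin{Proposition}\label{P:sign}
If $\vec\mu$ is a positive system with an exponential moment, then
\begin{gather}\label{Dpos}
D_\n(x_1,\dots,x_N)\ge0\qquad\text{for all $\n$ and all $x_1<\dots<x_N$ in $E$.}
\end{gather}
\end{Proposition}

\begin{proof}
The measure $d\nu=(1+x^2)^Nd\mu$ has an exponential moment, so polynomials are
dense in $L^2(\nu)$. Indeed, if $h$ is orthogonal to all of them, the Fourier
transform of $h\,d\nu$ is analytic in a strip and vanishes to infinite order at
$0$.

Let $\rho\ge0$ be a bounded Borel function, and choose nonzero real polynomials
$p_s\to\sqrt\rho$ in $L^2(\nu)$. Then $p_s^2\to\rho$ in $L^1(\nu)$, so the moments
of $p_s^2\mu_j$ up to order $2N$ converge to those of $\rho\mu_j$.
Proposition~\ref{P:poly} gives $\tau_\n[\rho\vec\mu]\ge0$. Now take
\begin{gather*}
\rho=\sum_{l=1}^N\frac{\mathbf 1_{B_\varepsilon(x_l)}}{\mu(B_\varepsilon(x_l))}
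\end{gather*}
and let $\varepsilon\to0$. The $k$-th moment of $\rho\mu_j$ tends to
$\sum_lw_j(x_l)x_l^k$, and so $\tau_\n[\rho\vec\mu]\to\Delta(x)D_\n(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
In \eqref{andreief} the function $\Delta D_\n$ is nonnegative almost everywhere.
It is positive on a set of positive measure, because $\tau_\n[\vec\mu]>0$. Hence
$\tau_\n[\rho\vec\mu]>0$, and Lemma~\ref{L:tau} applies.
\end{proof}

\subsection{Continuous-time dynamics}\label{s:time}

We now prove Theorem~\ref{T1}.

\emph{Existence.} Assume \eqref{laplace}. Since $I$ is open, $e^{-tx}\vec\mu$ has
an exponential moment for every $t\in I$, including $t=0$. By Theorem~\ref{T2}
all these systems are positive, and in particular perfect. By the local result of
\cite{ADMV} quoted in the introduction, their coefficients solve \eqref{mtoda}.
The moments are analytic in $t$ and no $\tau_\n$ vanishes, so the coefficients
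are analytic too.

\emph{Necessity and uniqueness.} Take a positive solution on $I$ and fix $j$.
The functions $a_n=a_{n\e_j,j}$ and $b_n=b_{n\e_j,j}$ solve \eqref{toda}, because
$a_{n\e_j,k}=0$ for $k\ne j$. Let $p_n$ be the corresponding monic OPs, and let
$\LL^t$ be the functional with $\LL^t[p_n]=\delta_{n,0}$. Differentiating
$p_{n+1}=(x-b_n)p_n-a_np_{n-1}$ shows by induction that $\dot p_n=a_np_{n-1}$.
Therefore
\begin{gather*}
\dot\LL^t[p_n]=-\LL^t[\dot p_n]=-a_1\delta_{n,1}=-\LL^t[(x-b_0)p_n],
\end{gather*}
that is, $\dot\LL^t=(b_0-x)\LL^t$. For
$\varphi(t)=\exp\big({-\int_0^tb_0(s)\,ds}\big)$ this gives
\begin{gather}\label{phi}
\varphi^{(k)}(t)=(-1)^k\varphi(t)\LL^t[x^k],\qquad k\ge0.
\end{gather}
By Favard's theorem $\varphi(t)\LL^t$ is given by a positive measure $\nu_t$. Thus
all even derivatives of $\varphi$ are nonnegative. If $[t-h,t+h]\subset I$,
Taylor's formula yields
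\begin{gather*}
\varphi(t+h)+\varphi(t-h)\ge2\sum_{k\ge0}\frac{\varphi^{(2k)}(t)}{(2k)!}h^{2k}
=2\int\cosh(hx)\,d\nu_t(x)\ge\int e^{h|x|}d\nu_t(x).
\end{gather*}
Hence $|\varphi^{(k)}(t)|\le k!\,h^{-k}(\varphi(t+h)+\varphi(t-h))$, and $\varphi$
is analytic on $I$. Put $\mu_j=\LL_j[1]\,\nu_0$. By \eqref{phi},
$\varphi(t)=\int e^{-tx}d\nu_0$ near $t=0$. A finite endpoint of the interval of
convergence of the Laplace transform of a positive measure is a singular point of
the transform \cite[Chapter~II, \S5]{Wid}. So the integral converges and equals
$\varphi$ on all of $I$, which is \eqref{laplace}. By \eqref{phi} again, $\LL^t$
is a multiple of $e^{-tx}\mu_j$. The measure $\mu_j$ has an exponential moment, so
it is determined by the initial data. Thus the solution is determined on the
axes, and hence everywhere.

\emph{Bounded data.} If the data are bounded on the axes, the $\mu_j$ have compact
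supports, and \eqref{laplace} holds with $I=\R$. The supports do not change with
time. The zeros of the OPs of a measure lie in the interior of the convex hull of
its support. By Lemma~\ref{L:zeros}, the zeros of all m-OPs therefore stay in
$[s_-,s_+]$. A probability measure on this interval has variance at most
$(s_+-s_-)^2/4$, and \eqref{bounds} follows. The right-hand side of \eqref{mtoda}
is Lipschitz on bounded subsets of $\ell^\infty$, so Gronwall's inequality gives
the last assertion. \qed

\subsection{Discrete-time dynamics}\label{s:discrete}

To prove Theorem~\ref{T4}, suppose that
$\LL^t=\prod_{s<t}(x-\lambda_s)\vec\mu$ is positive. Its first component is a
positive measure with infinite support in $[\lambda_t,\infty)$. By
Lemma~\ref{L:zeros}, all zeros of all $P^t_\n$ are greater than $\lambda_t$.
Hence \eqref{heine} gives
\begin{gather*}
\tau_\n[\LL^{t+1}]=(-1)^{|\n|}P^t_\n(\lambda_t)\,\tau_\n[\LL^t]>0,
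\end{gather*}
and $\LL^{t+1}$ is positive. For $\lambda_t\equiv0$, \cite[Theorem~1.5]{ADMV}
states that the formulas in Theorem~\ref{T4} solve \eqref{dtoda} whenever all
$x^t\vec\mu$ are perfect. The signs of $A^t_{\n,j}$ and $B^t_{\n,j}$ follow from
$(-1)^{|\n|}P^t_\n(0)>0$. \qed

\subsection{Example}\label{s:counter}

For an integer $K\ge2$ let
\begin{gather*}
\mu_1=dx|_{[-1,1]},\qquad \mu_2=dx|_{[2,3]}+\varepsilon\,\delta_{-K^2},\qquad
\varepsilon=e^{-K}.
\end{gather*}
Each $\tau_\n$ is a polynomial in $\varepsilon$ with rational coefficients. Its
constant term is positive, since $\varepsilon=0$ gives an Angelesco pair. As
$e^{-K}$ is transcendental, the system is perfect. When $K\to\infty$, each moment
tends to that of the Angelesco pair. So for large $K$ the inequalities
\eqref{pos} hold on any given finite set of indices, and they always hold on the
axes.

Fix $T>0$. The sign of $\tau_{(1,1)}(t)$ is that of the mean of $e^{-tx}\mu_2$
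minus the mean of $e^{-tx}\mu_1$, both measures being normalized. For large $K$
this difference is positive at $t=0$, while at $t=T$ it tends to $-\infty$ as
$K\to\infty$. Hence $\tau_{(1,1)}$ has a zero in $(0,T)$. There perfectness fails,
and $b_{(1,0),2}=-\frac d{dt}\log(\tau_{(1,1)}/\tau_{(1,0)})$ has a pole.

\section{The spectral measures of positive data}\label{s:class}

For sets of reals, $X<Y$ means that $x<y$ for all $x\in X$ and $y\in Y$. A matrix
is \emph{totally nonnegative} if all its minors are nonnegative.

\subsection{Divided differences and totally positive sequences}

We use two classical theorems.
\begin{itemize}
\item[(F)] A finite upper triangular matrix is totally nonnegative if, for every
$m$, all minors formed by its first $m$ rows and $m$ consecutive columns are
positive. This is the triangular form of Fekete's criterion, see \cite{Cryer} and
\cite[Chapter~2]{Pin}.
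\item[(E)] If the upper triangular Toeplitz matrix $(f_{k-i})_{i,k\ge0}$ is
nonzero and totally nonnegative, then $\sum_kf_kx^k$ is $x^\kappa$,
$\kappa\in\Z_+$, times a function \eqref{edrei} with $c=0$. This is the theorem of
Aissen, Schoenberg, Whitney and Edrei \cite{ASW,Edrei}.
\end{itemize}

For a function $g$, let $W_{n,m}[g](y)$ be the determinant whose rows are
\begin{gather*}
\big(1,y_l,\dots,y_l^{n-1},g(y_l),y_lg(y_l),\dots,y_l^{m-1}g(y_l)\big),
\qquad l=0,\dots,n+m-1.
\end{gather*}
For distinct nodes, the quotient $W_{n,m}[g]/\Delta$ does not depend on their
order. Let $\omega_i(x)=\prod_{l<i}(x-y_l)$ be the Newton basis, and let square
brackets denote divided differences. Then
$(\omega_ig)[y_0,\dots,y_k]=g[y_i,\dots,y_k]$, read as $0$ if $i>k$. Replace the
powers by the $\omega_i$ and the values by divided differences. This gives
\begin{gather}\label{dd}
\frac{W_{n,m}[g](y)}{\Delta(y)}=\det\big(g[y_i,\dots,y_{n+k}]\big)_{i,k=0}^{m-1}.
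\end{gather}
We call $g\colon S\to(0,\infty)$ \emph{admissible} if \eqref{dd} is nonnegative
for all $n$, $m$ and all distinct nodes in $S$.

\begin{Lemma}\label{L:local}
Let $g$ be admissible on $S\subset\R$. Let $c\in\R$ be an accumulation point of
$S$, and suppose that $S$ contains a point $d>c$. Then $g$ agrees on $S$ near $c$
with a function $f$ holomorphic at $c$. If $f$ is not rational, then
\begin{itemize}
\item[\rm(i)] $f$ is an Edrei function, with zeros in $(-\infty,c]$ and poles in
$(c,\infty)$;
\item[\rm(ii)] every $y\in S$ with $y\ge c$ lies in $J(f)$, and $g(y)=f(y)$.
\end{itemize}
\end{Lemma}

\begin{proof}
By \eqref{dd} with $m=1$, all divided differences of $g$ are nonnegative. Put
$\varepsilon=(d-c)/4$ and $S_0=S\cap(c-\varepsilon,c+\varepsilon)$. For distinct
nodes in $S_0$, every term of Newton's formula for $g(d)$ is nonnegative,
including the remainder. Hence
\begin{gather*}
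0\le g[y_0,\dots,y_k]\le g(d)(3\varepsilon)^{-k}.
\end{gather*}
So the Newton series along a sequence of distinct nodes in $S_0$ converges
uniformly in the disk $|z-c|<\varepsilon$ to a holomorphic function
$f(z)=\sum_kf_k(z-c)^k$. At a point of $S_0$ the remainder after $k$ terms is at
most $g(d)(2/3)^k$ in modulus. Thus $f=g$ on $S_0$.

(i) We choose distinct $y_0,y_1,\ldots\in S_0$ tending to $c$ so that no
$W_{n,m}[f]$ vanishes at any $n+m$ of them. Suppose that finitely many have been
chosen, and let $y'$ consist of $n+m-1$ of them, with $m\ge1$. Then
$W_{n,m}[f](y',z)=U(z)+V(z)f(z)$ with polynomials $U$ and $V$. The coefficient of
$z^{m-1}$ in $V$ is $W_{n,m-1}[f](y')\ne0$. Since $f$ is not rational, $U+Vf$ has
finitely many zeros near $c$. So the next node has to avoid only finitely many
points near $c$.

By \eqref{dd} and (F), applied to finite sections, the upper triangular matrix
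$M_{i,k}=f[y_i,\dots,y_k]$ is totally nonnegative. As $s\to\infty$ we have
$M_{s+i,s+k}\to f_{k-i}$. By (E), $f$ is $(z-c)^\kappa$ times a function
\eqref{edrei}. Moving the center slightly to the right absorbs the factor
$(z-c)^\kappa$ and proves (i). Since $f$ is not rational, the product
representation also shows that $f_k>0$ for all $k\ge\kappa$.

(ii) If $y=c\in S$, then $f(c)=g(c)>0$ and we are done. Let $y>c$. Let $u_k\ge0$
be the limit of $g[y,y_1,\dots,y_k]$ as $y_1,\dots,y_k\to c$ in $S_0$. Then
\begin{gather*}
g(y)=\sum_{i<k}f_i(y-c)^i+u_k(y-c)^k,\qquad
\frac{f(z)-g(y)}{z-y}=\sum_{k\ge0}u_{k+1}(z-c)^k\quad\text{near }c.
\end{gather*}
The first identity shows that $\sum_if_i(y-c)^i\le g(y)$. So $f$ has no pole in
$[c,y]$. Thus $y\in J(f)$, and the Taylor series of $f$ has radius of convergence
greater than $y-c$. Next, \eqref{dd} with $n=k$, $m=2$ and $y_0=y$ gives in the
limit
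\begin{gather*}
u_kf_k-u_{k+1}f_{k-1}\ge0.
\end{gather*}
Hence $u_{k+1}/f_k$ is nonincreasing for $k\ge\kappa$, and $u_{k+1}=O(f_k)$. It
follows that $(f(z)-g(y))/(z-y)$ is holomorphic at $y$, that is, $f(y)=g(y)$.
\end{proof}

\subsection{Necessity of the pair condition}

Here we prove the ``only if'' part of Theorem~\ref{T3}. By Lemma~\ref{L:tau}, each
pair $(\mu_j,\mu_{j+1})$ is itself a positive system. We may therefore take $r=2$
and write $D_{n,m}$. By Proposition~\ref{P:sign} we have \eqref{Dpos}. We shall
use the \emph{reflection} that replaces $x$ by $-x$ and interchanges the two
measures. It permutes the coefficients $a$ and preserves the order of the means,
so it preserves positivity.

Since $D_{1,1}(x,y)=w_2(y)-w_2(x)$, the function $w_2$ is nondecreasing on $E$. So
the sets
\begin{gather*}
L=\{w_2=0\},\qquad S=\{0<w_2<1\},\qquad R=\{w_2=1\}
\end{gather*}
follow one another from left to right. If $S$ has at most one point, we have an
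Angelesco pair. Assume from now on that $S$ contains points $s<s'$. The function
$g=w_2/w_1$ is admissible on $S$, and by reflection $1/g(-x)$ is admissible on
$-S$.

\emph{Step 1: removing points of $L$ and $R$.} Let $Y\subset L$ have $k$ points,
listed in increasing order, and put $\pi(x)=\prod_{y\in Y}(x-y)$. In the first
block of columns of $D_{k+n,m}$ use the basis
$1,\dots,x^{k-1},\pi,\dots,x^{n-1}\pi$. For $x_l\in S$ this gives
\begin{gather*}
D_{k+n,m}(Y,x)=\Delta(Y)\prod_l\big(w_1(x_l)\pi(x_l)\big)\,W_{n,m}[g/\pi](x).
\end{gather*}
For $y\in R$ use the basis $(y-x),\dots,x^{m-1}(y-x),1$ in the second block. This
change of basis has determinant $1$, and so
\begin{gather*}
D_{n,m+1}(x,y)=\prod_lw_1(x_l)\,W_{n,m}[(y-\cdot)g](x).
\end{gather*}
Hence $g/\pi$ and $(y-x)g$ are admissible on $S$.

In particular $g/\pi$ is nondecreasing, so
$\prod_{y\in Y}\frac{s'-y}{s-y}\le g(s')/g(s)$ for every finite $Y\subset L$.
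Therefore $L$ has no finite accumulation point. Since $\mu_1$ is carried by
$L\cup S$, the hypothesis on $\supp\mu_1$ shows that $S$ has a finite accumulation
point $c$. After a reflection, if necessary, $S$ contains a point $d>c$.

\emph{Step 2: $g$ is not rational on any infinite set $S_0\subset S$.} Suppose
that $g=U/V$ on $S_0$, where $U$ and $V$ are coprime and $V$ is monic of degree
$q$. Then $h=Vw_2-Uw_1$ vanishes on $S_0$. Let $y\in E$ have infinitely many
points of $S_0$ on its right, and let $n>\deg U$. The functions $x^i$, $i<n$, and
$x^ig$, $i<q$, are linearly independent on every infinite subset of $S_0$. So
there are $x_1<\dots<x_{n+q}$ in $S_0\cap(y,\infty)$ with $D_{n,q}(x)>0$. Column
operations turn the last column of $D_{n,q+1}$ into $h$, and hence
\begin{gather*}
0\le D_{n,q+1}(y,x)=(-1)^{n+q}h(y)D_{n,q}(x).
\end{gather*}
Using both parities of $n$, we get $h(y)=0$. Any other $y\in E$ has infinitely
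many points of $S_0$ on its left, and the reflected argument gives $h(y)=0$ again.
Thus $D_{n,q+1}\equiv0$, which contradicts $\tau_{(n,q+1)}>0$.

\emph{Step 3: the Edrei function.} By Step~2 and Lemma~\ref{L:local}, $g$ agrees
near $c$ with a non-rational Edrei function $f$. Every $y\in S$ with $y\ge c$ lies
in $J(f)$ and has $g(y)=f(y)$. If $S$ has points to the left of $c$, the lemma
applied to $1/g(-x)$ gives the same conclusion for them.

Let $y\in L$, so that $y\le c$. Apply the lemma to the admissible function
$g/(x-y)$. It shows that $f/(x-y)$ has no pole in $(-\infty,c]$, and so $f(y)=0$.
Let $y\in R$, so that $y>c$. The lemma shows that $(y-x)f$ has no zero in
$(c,\infty)$, and so $y$ is a pole of $f$. Thus $(\mu_1,\mu_2)$ is an Edrei pair.
\qed

\subsection{Sufficiency of the pair condition}

We first establish \eqref{Dpos} and then deduce that all $\tau_\n$ are positive.
Because of the possible atoms at zeros and poles, we work with Newton bases on
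finite sets.

Let $Y=\{y_0<y_1<\cdots\}$ be finite, with Newton basis
$\omega_0,\dots,\omega_{|Y|-1}$. We identify $v_1\wedge\dots\wedge v_m$ with the
function $\det(v_k(x_l))$ on $Y^m$. Let $\CC_m(Y)$ be the closed cone of
nonnegative combinations of $\omega_{i_1}\wedge\dots\wedge\omega_{i_m}$,
$i_1<\dots<i_m$. In particular $\CC_0(Y)=[0,\infty)$, and $\CC_m(Y)=\{0\}$ for
$m>|Y|$.

\begin{Lemma}\label{L:cone}
Let $F\in\CC_m(Y)$.
\begin{itemize}
\item[\rm(a)] If $\phi$ is an Edrei function and $Y\subset J(\phi)$, then
$F\prod_l\phi(x_l)\in\CC_m(Y)$.
\item[\rm(b)] $1\wedge x\wedge\dots\wedge x^{n-1}\wedge F\in\CC_{n+m}(Y)$.
\item[\rm(c)] If $y<Y$, then $F\prod_l(x_l-y)$, extended by zero, is in
$\CC_m(\{y\}\cup Y)$.
\item[\rm(d)] If $y>Y$ and $H\in\CC_{m+1}(Y\cup\{y\})$, then
$H(x_1,\dots,x_m,y)/\prod_l(y-x_l)\in\CC_m(Y)$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) We have $(x-z)\omega_i=(y_i-z)\omega_i+\omega_{i+1}$, where $\omega_{|Y|}=0$ on
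$Y$. So for $z<Y$, multiplication by $x-z$ has a nonnegative bidiagonal matrix,
which is totally nonnegative. For $p>Y$, multiplication by $p-x$ has a bidiagonal
matrix with positive diagonal and off-diagonal entries $-1$. Its inverse is
totally nonnegative, by Jacobi's formula for the minors of an inverse. By the
Cauchy--Binet formula, (a) holds for $x-z$ and for $1/(p-x)$. On $Y$, the function
$\phi$ is a limit of positive multiples of products of such factors.

(b) The product $1\wedge\dots\wedge x^{n-1}$ equals
$\omega_0\wedge\dots\wedge\omega_{n-1}$, or $0$ if $n>|Y|$. It sends each
generator of the cone to a generator or to zero.

(c) Multiplication by $x-y$ sends $\omega_i$ to the Newton polynomial of index
$i+1$ for $\{y\}\cup Y$.

(d) Expand the function in question as $\sum_Ic_I\omega_I$, where $\omega_I$ runs
over the generators of $\CC_m(Y)$. By (a), $(p-y)H/\prod_{l=1}^{m+1}(p-x_l)$ lies
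in $\CC_{m+1}(Y\cup\{y\})$ for $p>y$. Its limit as $p\downarrow y$ vanishes unless
one argument is $y$, and it equals
$\sum_Ic_I\,\omega_I\wedge\omega_{|Y|}/\omega_{|Y|}(y)$. The cone is closed, so
all $c_I\ge0$.
\end{proof}

Assume now the pair condition of Theorem~\ref{T3}, and put
$E_j=\{x\in E:w_j(x)>0\}$. After removing a null set from $E$ we have
\begin{gather}\label{order}
E_j\setminus E_{j+1}<E_{j+1},\qquad E_j<E_{j+1}\setminus E_j.
\end{gather}
For an Angelesco pair, $E_j\cap E_{j+1}$ has at most one point. For an Edrei pair,
$E_j\setminus E_{j+1}$ consists of zeros of $f$, the set $E_{j+1}\setminus E_j$
consists of poles, and $w_{j+1}=fw_j$ on $E_j\cap E_{j+1}\subset J(f)$. In both
cases, for finite sets $Y^-\subset E_j\setminus E_{j+1}$ and
$Z^+\subset E_{j+1}\setminus E_j$,
\begin{gather}\label{ratio}
\frac{w_{j+1}(x)}{w_j(x)}=\phi(x)\,\frac{\prod_{y\in Y^-}(x-y)}{\prod_{z\in Z^+}(z-x)},
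\qquad x\in E_j\cap E_{j+1}\subset J(\phi),
\end{gather}
where $\phi$ is an Edrei function. In the Angelesco case $\phi$ is a positive
constant. We also need the following consequence of \eqref{order}:
\begin{gather}\label{star}
y\notin E_j,\quad y<\sup E_j\qquad\Longrightarrow\qquad
y\notin E_k\quad\text{for all }k\ge j.
\end{gather}
Indeed, the second relation in \eqref{order} gives $y\notin E_{j+1}$, and the
first gives $\sup E_j\le\sup E_{j+1}$, so we can iterate.

Fix $\n$, and let $D^{(j)}$ be the determinant $D$ for the index
$(0,\dots,0,n_j,\dots,n_r)$. Sets used as arguments are listed in increasing
order.

\begin{Proposition}\label{P:ind}
Let $Y\subset E_j$ and $Z\subset E$ be finite, with $Z>E_j$ and
$m:=n_j+\dots+n_r-|Z|\ge0$. Then
\begin{gather*}
F(x_1,\dots,x_m)=\frac{D^{(j)}(x_1,\dots,x_m,Z)}{\prod_lw_j(x_l)}\in\CC_m(Y).
\end{gather*}
\end{Proposition}

\begin{proof}
We use downward induction on $j$. For $j=r$, the function $F$ is the Vandermonde
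determinant if $Z$ is empty, and zero otherwise.

Let $j<r$. Since $w_j=0$ on $Z$, we have $F=0$ if $m<n_j$. If $m\ge n_j$, Laplace
expansion along the first $n_j$ columns gives
\begin{gather*}
F=1\wedge\dots\wedge x^{n_j-1}\wedge G,\qquad
G(x_1,\dots,x_{m-n_j})=\frac{D^{(j+1)}(x,Z)}{\prod_lw_j(x_l)}.
\end{gather*}
By Lemma~\ref{L:cone}(b) it suffices to show that $G\in\CC_{m-n_j}(Y)$. Put
\begin{gather*}
Y^-=Y\setminus E_{j+1},\qquad Y^0=Y\cap E_{j+1},\qquad
Z^+=Z\cap E_{j+1},\qquad Z'=Z\setminus E_{j+1}.
\end{gather*}
If some $z\in Z'$ is less than $\sup E_{j+1}$, its row is zero by \eqref{star},
and $G=0$. Otherwise $Z'>E_{j+1}$, and the induction hypothesis applies to the
sets $Y^0\cup Z^+$ and $Z'$. Apply Lemma~\ref{L:cone}(d) to the points of $Z^+$,
from right to left. Dropping a positive constant, we get
\begin{gather*}
\frac{D^{(j+1)}(x,Z)}{\prod_l\big(w_{j+1}(x_l)\prod_{z\in Z^+}(z-x_l)\big)}
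\in\CC_{m-n_j}(Y^0).
\end{gather*}
Next apply part (a) with $\phi$ from \eqref{ratio}, and then part (c) to the
points of $Y^-$, from right to left. The result lies in $\CC_{m-n_j}(Y)$. By
\eqref{ratio} it equals $G$ when all arguments are in $Y^0$. It vanishes when some
argument is in $Y^-$, and so does $G$, by \eqref{order} and \eqref{star}.
\end{proof}

Let $X\subset E$ have $|\n|$ points, and put $Y=X\cap E_1$ and $Z=X\setminus E_1$.
Every point of $E$ lies in some $E_k$, so \eqref{star} gives $Z>E_1$. Apply
Proposition~\ref{P:ind} with $j=1$ and $m=|Y|$. The cone $\CC_{|Y|}(Y)$ consists
of the nonnegative multiples of $\Delta$, and hence $D_\n(X)\ge0$. By
\eqref{andreief}, $\tau_\n\ge0$ for all $\n$. Equality holds only if $D_\n=0$
almost everywhere, that is, only if the functions $x^iw_j$, $i<n_j$, are linearly
dependent in $L^2(\mu)$.

Suppose that $Uw_j+Vw_{j+1}=0$ almost everywhere, with polynomials $U$ and $V$.
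For an Angelesco pair, $U=V=0$ because the supports are infinite and share at most
one point. For an Edrei pair, the meromorphic function $U+Vf$ vanishes on
$J(f)\cap\supp\mu_j$, which has a finite accumulation point. Since $f$ is not
rational, again $U=V=0$. So $\tau_\m>0$ whenever the nonzero entries of $\m$ lie
in two consecutive positions.

For the other indices we use induction on $|\m|$ and, for fixed $|\m|$, on
$\sum_llm_l$. Choose $i<j<k$ with $m_i,m_k\ge1$, and put $\n=\m-\e_i-\e_k$. All
indices shorter than $\m$ are normal, so \eqref{pluecker} applies and gives
\begin{gather*}
\tau_\m\tau_{\n+\e_j}\ge\tau_{\n+\e_i+\e_j}\tau_{\n+\e_k}>0
\end{gather*}
by the induction hypothesis. By Lemma~\ref{L:tau} the system is positive, and
Theorem~\ref{T3} is proved. \qed

\subsection{Examples}

Suppose that $\vec\mu$ has an exponential moment and that every $\mu_j$ has
support $\R$. Then Angelesco pairs cannot occur, and the Edrei functions have no
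zeros or poles. By Theorem~\ref{T3}, the system is positive if and only if
\begin{gather*}
d\mu_j=C_je^{c_jx}d\mu_1,\qquad C_j>0,\qquad 0=c_1<c_2<\dots<c_r.
\end{gather*}
On the whole line, positivity thus singles out the weights of random matrix
models with an external source. The same formula on a half-line includes the
multiple Laguerre solution of \cite[Subsection~2.5]{ADMV}, with weights
$x^\delta e^{-\kappa_jx}$, $\kappa_j>0$. For it \eqref{laplace} means
$t>-\min_j\kappa_j$, in agreement with the poles of the explicit solution.

A half-line allows much more freedom. Let $\mu_1$ be any measure on $[0,\infty)$
whose support has a finite accumulation point and whose Laplace transform is
finite on $\R$. For arbitrary $c_j>0$ put
\begin{gather*}
d\mu_{j+1}=\cosh\sqrt{c_jx}\;d\mu_j,\qquad\text{where}\quad
\cosh\sqrt x=\prod_{k\ge1}\Big(1+\frac{x}{\pi^2(k-1/2)^2}\Big).
\end{gather*}
All consecutive pairs are Edrei pairs. So the system is perfect for every $r$, and
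it generates a positive solution of \eqref{mtoda} for all real $t$.

\end{document}
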